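\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate, mathrsfs}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{thmB}{Theorem 5.1}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lev}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
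\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Pseudoconvex infinitesimally homogeneous manifolds]
{The structure of pseudoconvex infinitesimally homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pseudoconvex complex manifold whose tangent bundle is generated by global holomorphic vector fields admits a holomorphic submersion onto a Stein manifold whose fibers carry only constant holomorphic functions. This applies to all pseudoconvex domains spread over complex homogeneous manifolds. A K\"ahler fiber is shown to be the product of a flag manifold and a convex tube in a Cousin group. For homogeneous manifolds $G/H$, with $G$ arbitrary, we also obtain a converse, in the form of a necessary and sufficient condition for pseudoconvexity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/H$ be the quotient of a connected complex Lie group by a closed complex subgroup, and let $G/H\to G/J$ be its holomorphic reduction. Suppose that $X$ is \emph{pseudoconvex}, i.e., that it has a continuous plurisubharmonic exhaustion function. The Main Theorem of Gilligan, Miebach and Oeljeklaus~\cite{GMO} states that $G/J$ is Stein and $\scr{O}(J/H)=\C$ if $G$ is solvable or reductive. It also states that $J/H$ is the product of a Cousin group and a flag manifold if $G$ is reductive and $X$ is K\"ahler. Gilligan extended the first assertion to arbitrary $G$ in~\cite{Gil17}, and has recently replaced the incomplete proof given there by a new one~\cite{Gil26}. These arguments rely on the structure theory of the transitive group $G$.

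A connected complex manifold is \emph{infinitesimally homogeneous} if its tangent bundle is generated by global holomorphic vector fields. Every domain spread over some $G/H$ is of this kind. Hirschowitz~\cite{Hir75} showed that a pseudoconvex infinitesimally homogeneous manifold is Stein unless it contains an inner integral curve, that is, a non-constant, entire, relatively compact integral curve of a holomorphic vector field. For domains over $G/H$ these curves form a foliation, see~\cite{KLY} and \cite[Theorem~3.1]{GMO}, and the case of compact leaves is treated in \cite[Theorem~4.1]{GMO}.

Our main result describes the holomorphic reduction in the whole of Hirschowitz' class, where no group need act. By a \emph{convex tube} in a Cousin group $C$ with maximal compact subgroup $C_0$ we mean the preimage of a non-empty convex open subset of the real vector space $C/C_0$.

\begin{thmA}
Let $X$ be a pseudoconvex infinitesimally homogeneous manifold. Then there is a surjective holomorphic submersion $\pi\colon X\to Y$ onto a Stein manifold such that every fiber $F$ has the following properties.
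\begin{enumerate}[(1)]
\item $F$ is connected and $\scr{O}(F)=\C$. In particular, $\scr{O}(X)=\pi^*\scr{O}(Y)$ is a Stein algebra.
\item $F$ is diffeomorphic to $K\times\R^r$, where $K$ is a compact generic Levi-flat submanifold of $F$ all of whose leaves are dense in $K$.
\item If $F$ is K\"ahler, then it is biholomorphic to the product of a flag manifold and a convex tube in a Cousin group. If moreover $X=G/H$, then the tube is the whole Cousin group.
\end{enumerate}
\end{thmA}

For $X=G/H$ statement~(1) is Gilligan's theorem, of which we obtain an independent proof. Statement~(3) is a non-compact version of the theorem of Borel and Remmert~\cite{BR}. For non-compact $G/H$ it was available for reductive $G$ by~\cite{GMO} and for solvable $G$ by~\cite{OR}.

The conclusion of~(1) does not imply pseudoconvexity, even for solvmanifolds, see \cite[Example~8.6]{GMO}. Our second result identifies what is missing.

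\begin{thmB}
The manifold $G/H$ is pseudoconvex if and only if there are closed subgroups $H\subset L\subset J\subset G$, with $J$ complex, such that
\begin{enumerate}[(a)]
\item $L/H$ is compact,
\item $\lie{j}=\lie{l}+i\lie{l}$, and $J/L$ is connected and simply connected,
\item for every $\gamma\in L$ all eigenvalues of $\Ad(\gamma)$ on $\lie{j}/\lie{l}$ have modulus one, and
\item $G/J$ is Stein.
\end{enumerate}
\end{thmB}

The model for~(c) is Loeb's theorem~\cite{Lo} on invariant plurisubharmonic exhaustions, which concerns the case where $L$ is a connected real form of $J=G$. The criterion is purely Lie theoretic if $\scr{O}(G/H)=\C$ (Corollary~\ref{Cor:Liouville}) or if $G$ is reductive (Theorem~\ref{Thm:reductive}). In general condition~(d) remains: we reduce the description of pseudoconvex homogeneous manifolds to that of Stein ones, but we do not classify the latter.

The criterion also shows that \cite[Theorem~7.1]{GMO}, according to which pseudoconvex homogeneous manifolds of semisimple groups are holomorphically convex, is false. An elementary counterexample is given in Example~\ref{Ex:counter}. That theorem is used in the reductive case of~\cite{GMO} and in~\cite{Gil17}. Our proofs do not depend on it, and they confirm that $G/J$ is Stein and $\scr{O}(J/H)=\C$ in all cases.

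The paper is arranged as follows. Section~2 provides two tools for handling plurisubharmonic functions. In Section~3 we show that the closures of the leaves of the foliation by inner integral curves are the fibers of a proper submersion. In Section~4 we complexify these fibers and obtain the map $\pi$. Theorem~\ref{Thm:criterion} is proved in Section~5 and applied to reductive groups in Section~6. The last section deals with K\"ahler fibers.

Gothic letters denote the Lie algebras of the corresponding groups. A point counts as a flag manifold and as a Cousin group. Results of~\cite{GMO} are numbered as in the arXiv version.

\section{Smoothing and extending plurisubharmonic functions}

In Sections~2 to~4 we fix a pseudoconvex infinitesimally homogeneous manifold $X$. Let $\lie{X}$ be its Lie algebra of holomorphic vector fields. We regard them as real vector fields, write $i$ for the complex structure, and denote the local complex flow of $\xi\in\lie{X}$ by $e^{z\xi}$. Let $\scr{P}$ be the set of smooth plurisubharmonic functions on $X$. The Levi form is normalized by $\Lev\varphi(v)=\Delta(\varphi\circ c)(0)$, where $c$ is a holomorphic disc with $c'(0)=v$.

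Given a compact set $C\subset X$, choose $\xi_1,\dotsc,\xi_N\in\lie{X}$ spanning the tangent spaces along $C$, and put $g_t:=e^{t_1\xi_1}\circ\dotsb\circ e^{t_N\xi_N}$. For small $t\in\C^N$ this map is defined near $C$, and $t\mapsto g_t(x)$ is a submersion. If $\chi_\eps$ is a mollifier on $\C^N$ and $f$ is locally bounded and measurable, then
\begin{equation}\label{Eqn:smoothing}
f_\eps(x):=\int f\bigl(g_t(x)\bigr)\chi_\eps(t)\,dt
\end{equation}
is therefore smooth near $C$ for small $\eps$. If $f$ is continuous and plurisubharmonic, then the $f_\eps$ are plurisubharmonic and converge to $f$ uniformly on $C$.

The second part of the next lemma is the patching device of \cite[Proposition~1.6]{Hir75}. We use the regularized maximum of \cite[Lemma~I.5.18]{Dem}, normalized so that it ignores any entry which is smaller than another one by more than $1$.

\begin{lem}\label{Lem:tools}
\begin{enumerate}[(1)]
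\item There is an exhaustion function $\rho\in\scr{P}$.
\item Put $X_c:=\{\rho<c\}$. If $a<c$ and $\varphi$ is smooth and plurisubharmonic on $X_c$, then $\varphi$ agrees on $X_a$ with an element of $\scr{P}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho_0\geq0$ be a continuous plurisubharmonic exhaustion. For $j\geq1$ choose a smooth plurisubharmonic function $u_j$ near $\{\rho_0\leq j+3\}$ with $\abs{u_j-\rho_0}<1/4$, and put $v_j:=8^j(u_j-j)$ on $\{\rho_0<j+3\}$. Then $v_j<-1$ where $\rho_0\leq j-1$, and $v_{j+1}>v_j+1$ where $j+2\leq\rho_0<j+3$. Hence the regularized maximum of $0$ and of those $v_j$ which are defined at the given point lies in $\scr{P}$. It is an exhaustion, since $v_j\geq\frac34 8^j$ where $j+1\leq\rho_0\leq j+2$.

For~(2) take $a<b<b'<c$. If $\lambda$ is large, the regularized maximum of $\varphi$ and $\lambda(\rho-b)$ equals $\varphi$ on $X_a$ and equals $\lambda(\rho-b)$ near $\{\rho=b'\}$. Extend it by $\lambda(\rho-b)$ outside $X_{b'}$.
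\end{proof}

We call a family $\scr{D}$ of real subspaces $\scr{D}_x\subset T_xX$ \emph{invariant} if it is preserved by the local flows of all elements of $\lie{X}$. Transporting a basis of $\scr{D}_x$ by the maps $g_t$, one sees that $\scr{D}$ is then a smooth subbundle of $TX$. It is a holomorphic subbundle if the $\scr{D}_x$ are complex subspaces. Moreover, $[\xi,u]$ is a local section of $\scr{D}$ whenever $u$ is one and $\xi\in\lie{X}$.

\section{The closures of the leaves}

We begin with a description of the foliation that does not refer to a group. Put
\begin{equation*}
\scr{F}_x:=\bigl\{v\in T_xX;\ \Lev\varphi(v)=0\text{ for all }\varphi\in\scr{P}\bigr\}.
\end{equation*}

\begin{lem}\label{Lem:foliation}
The family $\scr{F}$ is an invariant holomorphic foliation, and every $\varphi\in\scr{P}$ is constant on its leaves. There is an exhaustion $\rho\in\scr{P}$ whose Levi form has kernel $\scr{F}_x$ at every $x\in X$.
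\end{lem}

\begin{proof}
Each $\scr{F}_x$ is a complex subspace. Let $\xi\in\lie{X}$ and $a<c$. For small $z$ the map $e^{z\xi}$ is defined on $X_c$. By Lemma~\ref{Lem:tools}, for every $\varphi\in\scr{P}$ the function $\varphi\circ e^{z\xi}$ agrees on $X_a$ with an element of $\scr{P}$. Thus $e^{z\xi}$ maps $\scr{F}|_{X_a}$ into $\scr{F}$. The same applies to $e^{-z\xi}$, so $\scr{F}$ is invariant and hence a holomorphic subbundle.

For each $x$ some finite sum of elements of $\scr{P}$ has Levi kernel $\scr{F}_x$ at $x$. Its Levi kernel is then $\scr{F}$ near $x$. Countably many such functions $\varphi_j$ suffice to cover $X$, and we add $\sum\eps_je^{\varphi_j}$ to a given exhaustion, with $\eps_j>0$ decreasing so fast that the series converges in $\scr{C}^\infty$. This gives $\rho$. As the kernel of the closed form $dd^c\rho$, the bundle $\scr{F}$ is integrable. Finally, the identity
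$\Lev e^\varphi(v)=e^\varphi\bigl(\Lev\varphi(v)+d\varphi(v)^2+d\varphi(iv)^2\bigr)$
shows that $d\varphi$ vanishes on $\scr{F}$.
\end{proof}

From now on $\rho$ is the function of Lemma~\ref{Lem:foliation}. Let $K_x$ be the closure of the leaf through $x$. It is a union of leaves and lies in a level set of $\rho$, so it is compact. A short-time flow and its inverse are defined on any given $X_c$. Therefore such a flow maps leaves in $X_c$ onto leaves, and maps $K_x$ onto the closure of the image leaf.

The use of functions constant on the leaves in the next proof follows Molino's treatment of transversally parallelizable foliations~\cite{Mol}.

\begin{thm}\label{Thm:closures}
The sets $K_x$ are the fibers of a proper smooth submersion $q\colon X\to B$ onto a real manifold. The bundle $\scr{K}:=\ker dq$ is invariant, and the following hold.
\begin{enumerate}[(1)]
\item Every element of $\lie{l}_x:=\{\xi\in\lie{X};\ \xi(x)\in\scr{K}_x\}$ is tangent to $K_x$ at all points of $K_x$. In particular, $\lie{l}_x$ is a real Lie subalgebra of $\lie{X}$.
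\item We have $\scr{K}\cap i\scr{K}=\scr{F}$. If $\xi(x)\in\scr{F}_x$, then $e^{z\xi}(x)$ is defined and lies in $K_x$ for all $z\in\C$.
\item The bundle $\scr{E}:=\scr{K}+i\scr{K}$ is an invariant holomorphic foliation.
\item For $\xi\in\lie{l}_x$ we have $\left.\frac{d^2}{ds^2}\right|_0\rho\bigl(e^{is\xi}(x)\bigr)=\Lev\rho\bigl(\xi(x)\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\scr{B}$ be the set of smooth real functions on $X$ which are constant on the leaves. We claim that
\begin{equation}\label{Eqn:basic}
K_x=\bigl\{y\in X;\ f(y)=f(x)\text{ for all }f\in\scr{B}\bigr\}.
\end{equation}
One inclusion is clear. Let $y\notin K_x$, choose $c$ with $x,y\in X_c$, and form the maps $g_t$ for the closure of $X_c$. For small $\delta$ the set $Z:=\bigcup_{\abs{t}\leq\delta}g_t(K_x)$ is a compact neighborhood of $K_x$ in $X_c\setminus\{y\}$, and it is a union of leaves. Apply~\eqref{Eqn:smoothing} to its characteristic function. For small $\eps$ the result has compact support in $X_c$, is constant on the leaves, equals $1$ on $K_x$ and vanishes at $y$. This proves~\eqref{Eqn:basic}. In particular, the $K_x$ form a partition of $X$, and every leaf in $K_x$ is dense in $K_x$.

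Put $\scr{K}_x:=\bigcap_{f\in\scr{B}}\ker df_x$. If $f\in\scr{B}$ and $z$ is small, then the product of $f\circ e^{z\xi}$ with a cut-off function of $\rho$ lies in $\scr{B}$. Hence $\scr{K}$ is invariant and has constant corank $d$. Near any point choose $f_1,\dotsc,f_d\in\scr{B}$ with independent differentials, and a neighborhood $U$ in which the level sets of $(f_1,\dotsc,f_d)$ are connected. All functions in $\scr{B}$ are constant on these level sets. By~\eqref{Eqn:basic} the level sets are thus exactly the non-empty sets $K_y\cap U$.

Let $q\colon X\to B$ be the quotient by the partition. The set $q^{-1}(q(U))$ is the union of the leaves which meet $U$, so it is open. Thus $(f_1,\dotsc,f_d)$ is a chart on $q(U)$. The space $B$ is Hausdorff by~\eqref{Eqn:basic}, and $q$ is a submersion with $\ker dq=\scr{K}$. It is proper because $\rho$ is constant on its fibers.

Short-time flows permute the fibers of $q$, so every $\xi\in\lie{X}$ descends to $B$. This gives~(1). Clearly $\scr{F}\subset\scr{K}\cap i\scr{K}$. If $\xi(x)\in\scr{K}_x\cap i\scr{K}_x$, then $\xi$ and $i\xi$ are tangent to the compact manifold $K_x$. Hence $z\mapsto e^{z\xi}(x)$ is an entire curve in $K_x$. Since $\rho$ is constant on it, we get $\xi(x)\in\scr{F}_x$. This proves~(2).

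The family $\scr{E}$ is invariant and complex, hence a holomorphic subbundle. Let $u,v$ be local sections of $\scr{E}$ near $x$. Choose $\xi,\eta$ in the Lie algebra $\lie{l}_x+i\lie{l}_x$ with $\xi(x)=u(x)$ and $\eta(x)=v(x)$. The bracket $[u-\xi,v-\eta]$ vanishes at $x$, so at this point
\begin{equation*}
[u,v]=[u,\eta]+[\xi,v]-[\xi,\eta].
\end{equation*}
All three terms on the right lie in $\scr{E}_x$, which proves~(3). Finally, for $\xi\in\lie{l}_x$ the point $e^{(t+is)\xi}(x)$ lies in $e^{is\xi}(K_x)$, which is a fiber of $q$. So $\rho\bigl(e^{(t+is)\xi}(x)\bigr)$ does not depend on $t$, and~(4) follows.
\end{proof}

\begin{rem}
By~(2) and Liouville's theorem for subharmonic functions, the non-zero vectors of $\scr{F}$ are precisely the tangent vectors of inner integral curves. For domains spread over $G/H$ we have thus recovered the foliation of \cite[Theorem~3.1]{GMO}.
\end{rem}

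\section{Existence of the holomorphic reduction}

In this section we show that the leaves of $\scr{E}$ are closed and that their space is Stein. The argument is a form of the minimum principle of Kiselman~\cite{Kis} and Loeb~\cite{Lo}. For torus actions on Stein solvmanifolds a related convexity argument appears in~\cite{Gil26}. As we have no group at our disposal, we construct the leaf space by means of a gradient flow.

\begin{lem}\label{Lem:Morse}
Let $B$ be a smoothly foliated manifold with a smooth exhaustion function $\rho$. Let $\Sigma$ be the set of critical points of the restrictions of $\rho$ to the leaves, and suppose that all of them are non-degenerate local minima. Then $\Sigma$ is a closed submanifold, and there is a smooth submersive retraction $\sigma\colon B\to\Sigma$ whose fibers are the leaves. Every leaf is diffeomorphic to a Euclidean space, and $\rho\geq\rho\circ\sigma$.
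\end{lem}

\begin{proof}
By the Morse lemma with parameters, every point of $\Sigma$ has a foliation chart $\{\abs{w}<\delta\}\times T$ in which $\rho(w,\tau)=\rho(0,\tau)+\abs{w}^2$. In particular, the closed set $\Sigma$ is a submanifold.

Choose a Riemannian metric on $B$, and let $\Phi_t$ be the flow of the negative gradient of $\rho$ along the leaves. It exists for all $t\geq0$, and each forward trajectory stays in a compact set. Since $\rho$ decreases along it and is bounded below, the trajectory accumulates at a point of $\Sigma$. So it enters one of the above charts. There it remains in its plaque and converges to the point $w=0$. Hence $\sigma(b):=\lim_{t\to\infty}\Phi_t(b)$ exists and lies in the leaf of $b$.

Near any given point, $\sigma$ is the composition of some $\Phi_t$ with the projection $(w,\tau)\mapsto(0,\tau)$ of a chart. As $\Phi_t$ is a local diffeomorphism preserving the foliation, $\sigma$ is a submersion which is locally constant along the leaves. It is therefore constant on each leaf, and its fibers are the leaves. On each leaf $\rho$ is an exhaustion whose only critical point is a non-degenerate minimum. The remaining assertions follow.
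\end{proof}

\begin{proof}[Proof of statements (1) and (2) of the Main Theorem]
The foliation $\scr{E}$ contains $\scr{K}$, and $q$ has connected fibers. So $\scr{E}$ is the preimage of a foliation of $B$. The function $\rho$ descends to an exhaustion of $B$. A non-zero vector tangent to the leaf at $q(x)$ has the form $dq\bigl(i\xi(x)\bigr)$ with $\xi\in\lie{l}_x$ and $\xi(x)\notin\scr{F}_x$. The curve $s\mapsto q\bigl(e^{is\xi}(x)\bigr)$ lies in this leaf, and by Theorem~\ref{Thm:closures}(4) the second derivative of $\rho$ along it is positive at $s=0$. Thus Lemma~\ref{Lem:Morse} applies.

Put $Y:=\Sigma$ and $\pi:=\sigma\circ q$. This is a smooth surjective submersion whose fibers are the leaves of $\scr{E}$. Local holomorphic transversals of $\scr{E}$ provide charts of $Y$. The transition maps are holonomy maps of $\scr{E}$, hence holomorphic. So $Y$ is a complex manifold and $\pi$ is holomorphic.

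The restriction $u$ of $\rho$ to $\Sigma$ is a smooth exhaustion of $Y$. We show that it is strictly plurisubharmonic. The function $w:=\rho-u\circ\pi$ is non-negative and vanishes on the submanifold $M:=q^{-1}(\Sigma)$. Let $x\in M$ and $0\neq v_0\in T_{\pi(x)}Y$. We have $\scr{K}_x\subset T_xM$ and $T_xM+\scr{E}_x=T_xX$, whence $T_xM+i\scr{K}_x=T_xX$. Lift $v_0$ to $v_1\in T_xM$ and write $iv_1=v_2+ik$ with $v_2\in T_xM$ and $k\in\scr{K}_x$. Then $v:=v_1-k$ is a lift of $v_0$ such that both $v$ and $iv=v_2$ are tangent to $M$. The point $x$ is critical for $w$, and the Hessian of $w$ vanishes on $T_xM$. Hence $\Lev w(v)=0$. Since $v\notin\scr{F}_x$, we conclude that
\begin{equation*}
\Lev u(v_0)=\Lev\rho(v)>0.
\end{equation*}
By Grauert's theorem~\cite{Gr1}, $Y$ is Stein.

Let $F$ be a fiber of $\pi$ and $f\in\scr{O}(F)$. By Theorem~\ref{Thm:closures}(2) and Liouville's theorem, $df$ vanishes on $\scr{F}$. So $f$ is constant on each $K_x\subset F$. Being complex linear, $df$ then vanishes on $\scr{K}+i\scr{K}=TF$. As $F$ is connected, $f$ is constant. This proves~(1). The map $q\colon F\to q(F)\simeq\R^r$ is a proper submersion, hence a trivial bundle, and Theorem~\ref{Thm:closures} gives the rest of~(2).
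\end{proof}

\begin{rem}\label{Rem:fiber}
Every fiber $F$ is again pseudoconvex and infinitesimally homogeneous. Indeed, for $\xi\in\lie{X}$ the holomorphic map $d\pi(\xi)\colon F\to T_{\pi(F)}Y$ is constant. So a field which is tangent to $F$ at one point is tangent to $F$ everywhere.
\end{rem}

\section{A characterization of pseudoconvexity}

We now turn to homogeneous manifolds $X=G/H$ with base point $x_0=eH$. For a closed subgroup $L$ of $G$ we put $\lie{a}:=\lie{l}\cap i\lie{l}$ and denote the corresponding analytic subgroup by $A$. If $\lie{j}=\lie{l}+i\lie{l}$, then $\lie{a}$ is an $\Ad(L)$-invariant ideal of $\lie{j}$, and multiplication by $i$ identifies the $L$-modules $\lie{l}/\lie{a}$ and $\lie{j}/\lie{l}$.

\begin{thm}\label{Thm:criterion}
The manifold $G/H$ is pseudoconvex if and only if there are closed subgroups $H\subset L\subset J\subset G$, with $J$ complex, such that
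\begin{enumerate}[(a)]
\item $L/H$ is compact,
\item $\lie{j}=\lie{l}+i\lie{l}$, and $J/L$ is connected and simply connected,
\item for every $\gamma\in L$ all eigenvalues of $\Ad(\gamma)$ on $\lie{j}/\lie{l}$ have modulus one, and
\item $G/J$ is Stein.
\end{enumerate}
In this case one can choose the groups so that $G/H\to G/J$ is the holomorphic reduction, $J/L$ is diffeomorphic to $\R^r$, and $AH$ is dense in $L$.
\end{thm}

We treat the two implications separately. The maximum principle on a strip is used below in the spirit of~\cite{Lo} and~\cite{CL}. Since $L$ may be disconnected, we need in addition the Oka principle.

\begin{proof}[Proof of necessity]
The group $G$ preserves $\scr{P}$, hence $\scr{F}$, hence the fibers of $q$ and of $\pi$. Let $L$ and $J$ be the stabilizers of $K_{x_0}$ and of $\pi^{-1}(\pi(x_0))$. Then $B=G/L$ and $Y=G/J$. The Lie algebras $\lie{a}$, $\lie{l}$ and $\lie{j}$ are the preimages in $\lie{g}$ of $\scr{F}_{x_0}$, $\scr{K}_{x_0}$ and $\scr{E}_{x_0}$. Sections~3 and~4 therefore give everything except~(c).

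Regard $\rho$ as a right $L$-invariant plurisubharmonic function on $G$. If~(c) fails, then some $\gamma\in L$ has an eigenvalue of modulus $e^{-c}$ on $\lie{l}/\lie{a}$, with $c>0$. Taking the real or imaginary part of an eigenvector, we find $\eta\in\lie{l}\setminus\lie{a}$ such that
\begin{equation}\label{Eqn:contract}
\bigl\{e^{cn}\Ad(\gamma^n)\eta;\ n\in\Z\bigr\}\quad\text{is bounded modulo }\lie{a}.
\end{equation}
The quotient of $\C\times G$ by $(z,g)\mapsto(z+1,g\gamma)$ is a holomorphic principal $G$-bundle over $\C/\Z$. It is topologically trivial because $G$ is connected. Over a Stein manifold this implies holomorphic triviality~\cite{Gr2}. Hence there is a holomorphic map $f\colon\C\to G$ with $f(z+1)=f(z)\gamma$.

For $R\in\R$ consider the subharmonic function
\begin{equation*}
\psi_R(z):=\rho\bigl(f(z)\exp(iRe^{cz}\eta)\bigr)
\end{equation*}
on the strip of all $z=x+iy$ with $\abs{y}\leq\pi/(2c)$. Put $n:=\lfloor x\rfloor$. The $L$-invariance of $\rho$ yields
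\begin{equation*}
\psi_R(z)=\rho\Bigl(f(z-n)\exp\bigl(iRe^{cx}\cos(cy)\Ad(\gamma^n)\eta\bigr)\Bigr).
\end{equation*}
For $\zeta\in\lie{j}$ the coset $\exp(\zeta)L$ depends only on $\zeta$ modulo the ideal $\lie{a}$. So $\psi_R$ is bounded on the strip by~\eqref{Eqn:contract}. On the boundary of the strip it equals $\rho\bigl(f(z-n)\bigr)$, which is at most a constant $m$ independent of $R$. The Phragm\'en--Lindel\"of principle gives
\begin{equation*}
\rho\bigl(f(0)\exp(iR\eta)\bigr)=\psi_R(0)\leq m\quad\text{for all }R\in\R.
\end{equation*}
However, $w\mapsto\rho\bigl(f(0)\exp(w\eta)\bigr)$ depends only on $\operatorname{Im}w$, and it is strictly subharmonic since $\eta\notin\lie{a}$. Thus the left hand side is a strictly convex function of $R\in\R$. Such a function is not bounded above, a contradiction.
\end{proof}

For the converse we decompose $G/L\to G/J$ into a tower of bundles. The boundedness argument in the next proof is the classical one for distal linear groups, see~\cite{CG}.

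\begin{lem}\label{Lem:tower}
Suppose that (b) and (c) hold. Let $\lie{a}=\lie{l}_0\subset\dotsb\subset\lie{l}_m=\lie{l}$ be a maximal chain of $\Ad(L)$-invariant real subspaces. Let $J_k$ be the analytic subgroup with Lie algebra $\lie{j}_k:=\lie{l}_k+i\lie{l}_k$. Then the groups $M_k:=J_kL$ are closed, with $M_0=L$ and $M_m=J$. The group $L$ preserves a scalar product on $W_k:=\lie{l}_k/\lie{l}_{k-1}$, and one of the following holds.
\begin{enumerate}[(i)]
\item The Lie algebra $W_k$ is Abelian. Then $M_k/M_{k-1}\simeq W_k^\C/W_k$, where $J_k$ acts by translations and $L$ acts by $\Ad$.
\item The Lie algebra $W_k$ is compact semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $L$ in ${\rm GL}(W_k)$ is irreducible. Its linear span is therefore a semisimple algebra, on which the trace form is non-degenerate. By~(c) the traces $\tr(\gamma\gamma')$ with $\gamma,\gamma'\in L$ are bounded. Letting $\gamma'$ run through a basis of the span, we see that the image of $L$ is bounded. So it preserves a scalar product. The $\lie{l}_k$ are ideals of $\lie{l}$. The radical and the derived algebra of $W_k$ are $L$-invariant, so $W_k$ is Abelian or semisimple. In the second case it is compact, since it has an invariant scalar product.

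The $\lie{j}_k$ are ideals of $\lie{j}$, normalized by $J=J^0L$. Let $\wt{J}$ be the universal covering of $J^0$. By~(b) we have $J/L=\wt{J}/\wt{L}$, where $\wt{L}$ is connected. The normal analytic subgroup $\wt{J}_k$ of $\wt{J}$ is closed and simply connected, and $\wt{J}/\wt{J}_k$ is the simply connected group with Lie algebra $(\lie{l}/\lie{l}_k)^\C$. The image of $\wt{L}$ in this group is the identity component of the fixed point set of complex conjugation, hence closed. Thus $\wt{J}_k\wt{L}$ is closed in $\wt{J}$. It follows that $M_k/L$ is closed in $J/L$, and so $M_k$ is closed.

Finally, $M_k/M_{k-1}$ is the quotient of $\wt{J}_k/\wt{J}_{k-1}$ by its intersection with the image of $\wt{L}$ in $\wt{J}/\wt{J}_{k-1}$. In the Abelian case $\wt{J}_k/\wt{J}_{k-1}$ is the vector group $W_k^\C$. The intersection contains $W_k$ and is pointwise fixed by conjugation, so it equals $W_k$.
\end{proof}

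\begin{proof}[Proof of sufficiency]
We identify subspaces of $\lie{g}$ with left invariant distributions on $G$. By descending induction we construct smooth, right $M_k$-invariant, plurisubharmonic functions $u_k$ on $G$ which have Levi kernel $\lie{j}_k$ and induce exhaustions of $G/M_k$. By~(a) the map $G/H\to G/L$ is proper, so $u_0$ is then a plurisubharmonic exhaustion of $G/H$. For $u_m$ we take the pull-back of a strictly plurisubharmonic exhaustion of $G/J$.

Suppose that $u_k$ is given. It suffices to find a smooth right $M_{k-1}$-invariant function $v\geq0$ on $G$ such that, over every compact subset of $G/M_k$,
\begin{enumerate}[(A)]
\item the sublevel sets of $v$ are compact in $G/M_{k-1}$,
\item $\Lev v\geq-c\,\Lev u_k$ for some constant $c$, and
\item $\Lev v>0$ on $\lie{j}_k\setminus\lie{j}_{k-1}$.
\end{enumerate}
Indeed, if $\chi$ is convex and increases fast enough, then $u_{k-1}:=v+\chi\circ u_k$ is an exhaustion of $G/M_{k-1}$ and is plurisubharmonic with Levi kernel contained in $\lie{j}_{k-1}$. Equality holds by $J_{k-1}$-invariance.

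These properties can be checked as follows. Through a given point of $G$ choose a small complex submanifold $T$ whose tangent spaces are complementary to $\lie{j}_k$. The map $T\times\wt{J}_k\to G$, $(t,j)\mapsto tj$, is locally biholomorphic. The right $L$-translates of its image fill $TM_k$, which is the preimage of an open subset of $G/M_k$. So we may work on $T\times\wt{J}_k$. There $u_k$ is a strictly plurisubharmonic function of $t$ alone. After shrinking $T$, condition~(B) therefore amounts to $\Lev v(\dot t,\dot\jmath)\geq-c\abs{\dot t}^2$, with $c$ independent of $j$.

In case~(i) the group $M_k$ acts on $N:=M_k/M_{k-1}$ by Euclidean motions. So $G/M_{k-1}\to G/M_k$ is a bundle of Euclidean affine spaces. Choose a smooth section $s$ and put
\begin{equation*}
v(g):=\Bigl(1+\operatorname{dist}\bigl(gM_{k-1},s(gM_k)\bigr)^2\Bigr)^{1/2}.
\end{equation*}
Let $\lambda\colon\wt{J}_k\to W_k^\C$ be the quotient homomorphism, and identify $N$ with $W_k$ by taking imaginary parts. Then
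\begin{equation*}
v(tj)=\psi\bigl(\operatorname{Im}\lambda(j)-f(t)\bigr),\qquad\psi(y):=\sqrt{1+\abs{y}^2},
\end{equation*}
where $f(t):=t^{-1}s(tM_k)$ is smooth. Property~(A) is clear. Since $\operatorname{Im}\lambda$ is pluriharmonic, $\Lev v$ is the sum of a term given by the Hessian of $\psi$ and of $-d\psi\bigl(\Lev f(\dot t)\bigr)$. The Hessian of $\psi$ is positive definite and $\abs{d\psi}\leq1$. This gives (B) and~(C).

In case~(ii) the group $M_k$ acts on $V:=\lie{j}_k/\lie{j}_{k-1}=W_k^\C$ by $\Ad$. The subgroup $M_{k-1}$ acts unitarily, because $J_{k-1}$ acts trivially. Let $(e_a)$ be an orthonormal basis of $V$. Choose a smooth Hermitian metric on the vector bundle $G\times_{M_k}V$ over $G/M_k$, and put
\begin{equation*}
v(g):=\log\Bigl(1+\sum_a\bigl\lvert[g,e_a]\bigr\rvert^2\Bigr).
\end{equation*}
Then $v(tj)=\log\bigl(1+\sum_a\abs{\Ad(j)e_a}_t^2\bigr)$ for a smooth family of Hermitian norms $\abs{\cdot}_t$ on $V$. This is $\log\abs{\sigma}^2$ for a nowhere vanishing holomorphic section $\sigma$ of a Hermitian holomorphic vector bundle pulled back from $T$. The Levi form of such a function is bounded below in terms of the curvature of the bundle alone, which gives~(B). As $\wt{J}_k/\wt{J}_{k-1}$ is complex semisimple, its adjoint representation is a proper immersion into $\operatorname{End}(V)$. This gives~(A). It also gives~(C), since $\log(1+\abs{z}^2)$ is strictly plurisubharmonic.
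\end{proof}

\begin{cor}\label{Cor:Liouville}
The manifold $G/H$ is pseudoconvex with $\scr{O}(G/H)=\C$ if and only if there is a closed subgroup $L\supset H$ such that (a), (b) and (c) hold with $J=G$ and such that $AH$ is dense in $L$.
\end{cor}

\begin{proof}
In view of Theorem~\ref{Thm:criterion} we only have to show that these conditions imply $\scr{O}(G/H)=\C$. A holomorphic function is bounded on $A\cdot x_0\subset L/H$, hence constant there by Liouville's theorem. It is then constant on the generic submanifold $L/H$, and thus on $G/H$.
\end{proof}

\begin{ex}
Condition~(c) cannot be omitted. For the solvmanifold $G_\C/G_\Z$ of \cite[Example~2.6]{GMO}, the groups $L=G_\R$ and $J=G_\C$ satisfy (a), (b) and~(d), but the manifold is not pseudoconvex.
\end{ex}

\section{The reductive case}

For connected complex reductive $G$, the quotient $G/J$ by a closed complex subgroup is Stein if and only if $J$ is the complexification $U\exp(i\lie{u})$ of a compact subgroup $U$, see~\cite{Mat} and~\cite{On}. This leads to an explicit form of our criterion.

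\begin{thm}\label{Thm:reductive}
Let $G$ be connected complex reductive. Then $G/H$ is pseudoconvex if and only if $H$ is a cocompact subgroup of a group $U\exp(i\lie{v})$, where $U\subset G$ is a compact subgroup and $\lie{v}\subset\lie{u}$ is an $\Ad(U)$-invariant subspace.
\end{thm}

\begin{proof}
Given $U$ and $\lie{v}$, let $\lie{w}$ be an invariant complement of $\lie{v}$ in $\lie{u}$. Then $\lie{v}$ and $\lie{w}$ are commuting ideals. The polar decomposition of $J:=U\exp(i\lie{u})$ shows that $L:=U\exp(i\lie{v})$ is a closed subgroup with $J/L\simeq\lie{w}$. We have $\lie{a}=\lie{v}+i\lie{v}$ and $L=UA$. Since $A$ acts trivially on $\lie{j}/\lie{l}$ and $U$ is compact, (c) holds. Hence $G/H$ is pseudoconvex whenever $H$ is cocompact in $L$.

Conversely, let $G/H$ be pseudoconvex and choose $L$ and $J$ as at the end of Theorem~\ref{Thm:criterion}. Then $J$ is reductive and the inclusion $L\subset J$ is a homotopy equivalence. So $L$ has finitely many components, and a maximal compact subgroup $U$ of $L$ is maximal compact in $J$. Thus $J=U\exp(i\lie{u})$ and $\lie{l}=\lie{u}\oplus i\lie{v}$ with $\lie{v}$ invariant. Finally, $L=UL^0=U\exp(i\lie{v})$.
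\end{proof}

The following example contradicts \cite[Theorem~7.1]{GMO}. It can be verified without any of our results.

\begin{ex}\label{Ex:counter}
Let $G={\rm SL}(2,\C)\times{\rm SL}(2,\C)$, with diagonal torus $T=\C^*\times\C^*$. Let $H\simeq\Z$ be generated by $(2,e^{i\theta})\in T$, where $\theta/\pi$ is irrational. The function
\begin{equation*}
\rho(g,h):=\abs{ge_1\otimes ge_2}^2+\abs{he_1}^2+\abs{he_2}^2
\end{equation*}
is plurisubharmonic on $G$ and right invariant under $L:=\C^*\times S^1$. It is an exhaustion of $G/L$, since $g\mapsto ge_1\otimes ge_2$ is a closed embedding of ${\rm SL}(2,\C)/\C^*$. As $L/H$ is compact, $G/H$ is pseudoconvex.

No non-constant Laurent monomial on $T$ is $H$-invariant, so $\scr{O}(T/H)=\C$. Since $T/H$ is a non-compact closed submanifold, $G/H$ is not holomorphically convex. Note that $\rho$ is not invariant under the Zariski closure $T$ of $H$. The proof in~\cite{GMO} assumes such an invariance.
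\end{ex}

Likewise, Theorem~\ref{Thm:reductive} shows that the manifold ${\rm SL}(3,\C)/\Z$ of \cite[Example~7.2]{GMO} is in fact pseudoconvex. The next example shows that case~(ii) of Lemma~\ref{Lem:tower} really occurs.

\begin{ex}
Let $\Gamma$ be a cocompact lattice in $L={\rm SL}(2,\C)\times{\rm SU}(2)$ with dense projection to ${\rm SU}(2)$. For instance, take a cubic field with one real place, a quaternion algebra over it which ramifies at that place, and the group of elements of norm one in an order. By Corollary~\ref{Cor:Liouville}, the non-compact manifold $\bigl({\rm SL}(2,\C)\times{\rm SL}(2,\C)\bigr)/\Gamma$ is pseudoconvex and has only constant holomorphic functions. Here $\lie{l}/\lie{a}=\lie{su}(2)$.
\end{ex}

\section{The structure of K\"ahler fibers}

By Remark~\ref{Rem:fiber}, the first assertion in statement~(3) of the Main Theorem is a consequence of the following result.

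\begin{thm}\label{Thm:Kaehler}
Let $X$ be a pseudoconvex infinitesimally homogeneous K\"ahler manifold with $\scr{O}(X)=\C$. Then $X$ is the product of a flag manifold and a convex tube in a Cousin group.
\end{thm}

Throughout this section $X$ is as in the theorem, has positive dimension, and carries the K\"ahler form $\omega$. Then $\scr{E}=TX$, the manifold $B$ is diffeomorphic to $\R^r$, and $\scr{F}$ has rank $p\geq1$. Fix a fiber $K$ of $q$. It is generic, so the only analytic subset of $X$ containing $K$ is $X$.

Let $\lie{l}\subset\lie{X}$ consist of the fields tangent to $K$, and let $\lie{a}\subset\lie{X}$ be the ideal of fields tangent to $\scr{F}$. If $\xi(x)\in\scr{F}_x$ for one point $x$, then by Theorem~\ref{Thm:closures} the section of $TX/\scr{F}$ defined by $\xi$ vanishes on the generic submanifold $K_x$. So $\xi\in\lie{a}$. Hence $\lie{a}=\lie{l}\cap i\lie{l}$, and $\lie{a}$ contains all isotropy algebras $\lie{X}_x:=\{\xi\in\lie{X};\ \xi(x)=0\}$.

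A basis of $\lie{l}/\lie{a}$ gives a frame of $TK/\scr{F}$ by fields whose flows preserve $\scr{F}$. The product of the dual one-forms is a nowhere vanishing $r$-form $\nu$ on $K$. Locally it is the pull-back of a volume form on a transversal of $\scr{F}|_K$, so it is closed. We orient $K$ by $\omega^p\wedge\nu$.

\begin{lem}\label{Lem:trivial}
Let $E$ be a globally generated holomorphic vector bundle on $X$ such that $\det E$ has a holomorphic connection. Then every holomorphic section of $E$ with a zero vanishes identically.
\end{lem}

\begin{proof}
Let $s_0,\dotsc,s_N$ be any sections of $\det E$ without common zero on $K$, and let $f=[s_0:\dotsb:s_N]$ be the associated map, defined near $K$. If $\nabla$ is the connection, then $\beta:=\sum\langle\nabla s_j,s_j\rangle/\sum\abs{s_j}^2$ is a well-defined $(1,0)$-form. In a local frame it is the sum of $\partial\log\sum\abs{s_j}^2$ and a holomorphic form. So $d\beta$ is the sum of a non-zero constant multiple of $f^*\omega_{FS}$ and a $(2,0)$-form. The product of a $(2,0)$-form with $\omega^{p-1}$ vanishes on the leaves. Hence Stokes' theorem gives
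\begin{equation*}
\int_Kf^*\omega_{FS}\wedge\omega^{p-1}\wedge\nu=0.
\end{equation*}
Therefore $f$ is constant on the leaves in $K$, thus on $K$. So the $s_j$ are proportional on $X$. Since $\det E$ is globally generated, its space of sections is spanned by one section without zeros.

A non-zero section of $E$ is part of a family of sections which is a basis at some point. The wedge product of this family has no zeros, and the lemma follows.
\end{proof}

The next step would be unnecessary for domains spread over $G/H$, where one could work with $\lie{g}$. The idea that boundedness of the adjoint operators restricts the order of vanishing of vector fields comes from Omori's work on Banach Lie groups~\cite{Om}.

\begin{prop}\label{Prop:finite}
The Lie algebra $\lie{X}$ is finite dimensional.
\end{prop}

\begin{proof}
We use two general remarks. First, suppose that the local flows act on a holomorphic vector bundle, and let $V$ be a space of holomorphic sections which is stable under all Lie derivatives $L_\xi$ with $\xi\in\lie{X}$. Then the values of $V$ form a flow-invariant subbundle. Indeed, the subsheaf generated by $V$ is locally finitely generated, and the pull-backs of local generators along a flow satisfy a linear differential equation. Second, suppose that a line bundle carries holomorphic operators $D_\xi$, linear in $\xi\in\lie{X}$, such that $D_\xi(fs)=\xi(f)s+fD_\xi s$ and such that $(D_\xi s)(y)=0$ whenever $\xi(y)=0$. Then $\nabla_{\xi(y)}s:=(D_\xi s)(y)$ is a holomorphic connection.

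\emph{Step 1.} Let $\lie{n}_x\subset\operatorname{End}(T_xX)$ be the image of the linear isotropy representation of $\lie{X}_x$. By the first remark, applied to the $1$-jets of elements of $\lie{X}$, the flows preserve the family $(\lie{n}_x)$. Let $\scr{R}_x$ be the stable term of the decreasing sequence $T_xX\supset\lie{n}_xT_xX\supset\lie{n}_x\lie{n}_xT_xX\supset\dotsb$. Then $\scr{R}$ is an invariant holomorphic subbundle with
\begin{equation}\label{Eqn:perfect}
\lie{n}_x\scr{R}_x=\scr{R}_x.
\end{equation}
We have $\scr{R}\subset\scr{F}$, because $\lie{X}_x$ lies in the ideal $\lie{a}$. Since $\lie{n}_x$ acts nilpotently on $T_xX/\scr{R}_x$, the Lie derivatives define a holomorphic connection on $\det(TX/\scr{R})$. By Lemma~\ref{Lem:trivial}, a field which is tangent to $\scr{R}$ at one point is so everywhere. These fields form an ideal $\lie{i}$ of finite codimension in $\lie{X}$, which contains all $\lie{X}_x$ and spans $\scr{R}$. In particular, $\scr{R}$ is a foliation.

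\emph{Step 2.} Let $\Lambda\subset K$ be the leaf of $\scr{R}$ through a point $x\in K$, and let $\lie{e}$ be the restriction of $\lie{i}$ to $\Lambda$. We claim that $\dim\lie{e}<\infty$. Give $\lie{e}$ the supremum norm with respect to $\omega$. Cauchy's estimates in finitely many foliation charts covering $K$ show that $\ad\zeta$ is a bounded operator on $\lie{e}$ for each $\zeta\in\lie{e}$. The subspaces $\lie{e}^k$ of fields vanishing to order at least $k$ at $x$ are closed and of finite codimension. Hence, for $\zeta\in\lie{e}^1$, all eigenvalues of $\ad\zeta$ on $\gr\lie{e}:=\bigoplus\lie{e}^k/\lie{e}^{k+1}$ have modulus at most $\norm{\ad\zeta}$.

Regard $\gr\lie{e}$ as a Lie algebra of polynomial vector fields on $\scr{R}_x$. It contains the constant fields, so it is stable under the derivatives $\partial_v$ with $v\in\scr{R}_x$. Put
\begin{equation*}
W:=\bigl\{v\in\scr{R}_x;\ \partial_v^N=0\text{ on }\gr\lie{e}\text{ for some }N\bigr\}.
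\end{equation*}
This is a linear subspace, as the $\partial_v$ commute. It is stable under $\exp(\lie{n}_x)$, hence under $\lie{n}_x$. Let $v$ be a generalized eigenvector of $\zeta\in\lie{e}^1$ with eigenvalue $\lambda\neq0$. Then $\partial_v$ shifts the generalized eigenvalues of $\ad\zeta$ by $\lambda$, and these are bounded. So $v\in W$. Consequently, every element of $\lie{n}_x$ acts nilpotently on $\scr{R}_x/W$. Engel's theorem and~\eqref{Eqn:perfect} now force $W=\scr{R}_x$. Thus the degrees of the elements of $\gr\lie{e}$ are bounded, and by the identity theorem $\lie{e}^m=0$ for some $m$.

\emph{Step 3.} By the first remark, the $k$-jets of elements of $\lie{i}$ along the leaves of $\scr{R}$ form a holomorphic vector bundle $\scr{I}^k$ on $X$. Its rank is $\dim\lie{e}$ for all $k\geq m$. Hence the fiber of $\scr{I}:=\scr{I}^m$ at any point $y$ is the Lie algebra of restrictions of $\lie{i}$ to the leaf through $y$. For $\eta\in\lie{i}$, the operator $\ad\eta$ is a holomorphic endomorphism of $\scr{I}$. Its trace is a holomorphic function on $X$, hence a constant $\chi(\eta)$. Extend $\chi$ to a linear form on $\lie{X}$.

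If $\xi(y)=0$, then $\xi\in\lie{i}$ and $L_\xi$ acts on the fiber $\scr{I}_y$ as $\ad\xi$. So the operators $L_\xi-\chi(\xi)$ define a holomorphic connection on $\det\scr{I}$. By Lemma~\ref{Lem:trivial} the restriction $\lie{i}\to\lie{e}$ is injective, and the proposition is proved.
\end{proof}

We first prove the theorem for parallelizable manifolds.

\begin{prop}\label{Prop:parallel}
If $\lie{X}_x=0$ for all $x$, then $X$ is a convex tube in a Cousin group.
\end{prop}

\begin{proof}
The simply connected group $L$ with Lie algebra $\lie{l}$ acts transitively on $K$, so $K=L/\Gamma$ for a cocompact lattice $\Gamma$. The closed normal analytic subgroup $A$ with Lie algebra $\lie{a}$ has dense orbits, i.e., $A\Gamma$ is dense in $L$. For $\xi,\eta\in\lie{l}$ let $c(\xi,\eta)$ be the integral of $\omega(\xi,\eta)$ with respect to the $L$-invariant probability measure on $K$. Integrating the identity $d\omega=0$, we get
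\begin{equation}\label{Eqn:cocycle}
c([\xi,\eta],\zeta)+c([\eta,\zeta],\xi)+c([\zeta,\xi],\eta)=0.
\end{equation}
On $\lie{a}$ the form $c$ is positive of type $(1,1)$. Let $\xi,\eta,\zeta\in\lie{a}$. Replacing $(\xi,\eta)$ by $(i\xi,i\eta)$ changes the sign of the first term in~\eqref{Eqn:cocycle} and preserves the other two. So $\lie{a}$ is Abelian. For $\xi,\eta\in\lie{a}$ and $\zeta\in\lie{l}$, equation~\eqref{Eqn:cocycle} now says that $\ad\zeta$ is skew-Hermitian on $\lie{a}$.

By Auslander's theorem \cite[Theorem~8.24]{Rag}, the closure of the image of a discrete subgroup in the quotient by a closed connected solvable normal subgroup has solvable identity component. Hence $L/A$ and $L$ are solvable. By Mostow's theorem \cite[Theorem~3.3]{Rag}, a lattice in a connected solvable group meets the nilradical $N$ in a lattice, so that $N\Gamma$ is closed. Since $A\subset N$, we get $L=N\Gamma$, and thus $L=N$. So the operators $\ad\zeta|_{\lie{a}}$ are nilpotent and skew-Hermitian, which means that $A$ is central. All commutators of elements of $A\Gamma$ then lie in $\Gamma$, and by density so do all commutators in $L$. As $L$ is connected, it is Abelian. Therefore $\lie{X}=\lie{l}+i\lie{l}$ is Abelian.

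Since all local flows commute with $\lie{l}$, the elements of $\lie{l}$ are tangent to every fiber of $q$, and the vector group $\lie{l}$ acts on $X$ with isotropy $\Gamma$ at every point. Thus $q$ is a principal bundle over $B\simeq\R^r$ with structure group $C_0:=\lie{l}/\Gamma$. The $\lie{X}$-valued holomorphic one-form $\theta$ given by $\theta(\xi)=\xi$ is closed and has period group $\Gamma$. Integrating it, we obtain a $C_0$-equivariant locally biholomorphic map $X\to C:=\lie{X}/\Gamma$. This induces a local diffeomorphism $\delta\colon B\to C/C_0$.

By Theorem~\ref{Thm:closures}(4), the exhaustion $\rho$ of $B$ is convex along every path that $\delta$ maps to an affinely parametrized segment. Fix $b_0\in B$. The set of endpoints of such paths starting at $b_0$ is open. It is also closed, because paths whose endpoints converge stay in a compact sublevel set of $\rho$. So any two points of $B$ are joined by such a path. Hence $\delta$ is injective and has convex image, and $X$ is a convex tube in $C$. Finally, $\scr{O}(X)=\C$ implies $\scr{O}(C)=\C$.
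\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Kaehler}]
The fields in $\lie{a}$ are complete, being tangent to the compact fibers of $q$. By Proposition~\ref{Prop:finite} and Palais' theorem~\cite{Pal}, they integrate to a holomorphic action of a simply connected complex Lie group $A$ on $X$. Its orbits are the leaves of $\scr{F}$. The map $\tau(x):=\lie{X}_x$ from $X$ to a Grassmannian of subspaces of $\lie{a}$ is holomorphic and $A$-equivariant.

A connected solvable complex group acting linearly on a projective space has a fixed point in every non-empty compact invariant set. For a one-parameter group, multiply the generator $\xi$ by a complex number so that distinct eigenvalues have distinct real parts. Then $\lim_{t\to+\infty}e^{t\xi}[v]$ exists and is a fixed point. The general case follows by induction along a chain of subalgebras, each an ideal of codimension one in the next.

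Thus a Borel subgroup of $A$ fixes a point of $\tau(K)$. The $A$-orbit $Q$ of this point is a flag manifold, homogeneous under a Levi subgroup $S$ of $A$. It is dense in $\tau(K)$, so $\tau(K)=Q$. The analytic set $\tau^{-1}(Q)$ contains $K$, so $\tau(X)=Q$.

Next we find $x\in K$ such that $\lie{s}_x:=\lie{s}\cap\lie{X}_x$ is parabolic. After averaging we may assume that $\omega$ is invariant under a maximal compact subgroup $U$ of $S$. Let $\xi\in\lie{u}$ generate a dense subgroup of a maximal torus. Since $\lie{u}=[\lie{u},\lie{u}]$, the form $\iota_\xi\omega$ is exact. Hence $i\xi$ is the gradient of a function $\mu$ on $X$. Let $x$ be a maximum point of $\mu|_K$. As $i\xi$ is tangent to $K$, it vanishes at $x$, and so $\lie{s}_x$ contains the Cartan subalgebra determined by $\xi$. The Hessian of $\mu$ at $x$ is negative semidefinite on the tangent space $\lie{s}/\lie{s}_x$ of the orbit $S\cdot x\subset K$. It is given there by the linearization of $i\xi$, which is induced by $\ad(i\xi)$ up to sign. Therefore $\lie{s}_x$ contains all root spaces on which $\ad(i\xi)$ has one fixed sign, and it is parabolic.

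Let $P$ be the parabolic subgroup with Lie algebra $\lie{s}_x$. It fixes $x$, and the stabilizer of $\tau(x)$ in $S$ normalizes $\lie{s}_x$. So this stabilizer equals $P$. All points of $X':=\tau^{-1}(\tau(x))$ have the same isotropy algebra. Hence the connected group $P$ acts trivially on $X'$, and
\begin{equation*}
X\simeq S\times_PX'=Q\times X'.
\end{equation*}
The factor $X'$ again satisfies the hypotheses of the theorem. A holomorphic vector field on $X'$ with a zero extends to an element of $\lie{X}$ with the same zero. Since $\tau$ is constant on $X'$, it vanishes on all of $X'$. Proposition~\ref{Prop:parallel} now shows that $X'$ is a convex tube in a Cousin group.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $X=G/H$, and let $F=Q\times\Omega$ be a K\"ahler fiber, where $\Omega$ is a convex tube in the Cousin group $C$. Since $\scr{O}(F)=\C$, the $\Omega$-component of any holomorphic vector field on $F$ is an invariant field of $C$. As $F$ is homogeneous under a complex Lie group, its tangent spaces are spanned by complete fields. So $\Omega$ is stable under all translations of $C$, and $\Omega=C$.
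\end{proof}

\end{document}
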